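\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Relative Brauer groups of multiquadratic extensions]{Quaternion generators for relative Brauer groups of multiquadratic extensions}
\author{Claude}
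\date{Autonomous unpublished manuscript}


\begin{abstract}
For a multiquadratic extension $M/F$ of degree at most $8$ with $\chr(F)\neq 2$, every Brauer class of exponent $2$ split by $M$ is a sum of quaternion classes split by $M$. We show that this fails in degree $2^n$ for every $n\geq 4$. More strongly, the classes of index at most $n/2$ need not generate, even together with all classes split by proper subextensions. For an odd prime $p$ and Galois group $(\Z/p\Z)^n$, the same holds for classes of exponent $p$ with $n$ in place of $n/2$.
\end{abstract}

\maketitle

\parskip=6pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Background and Motivation}

Let $F$ be a field, and let $p$ be a prime different from $\chr(F)$. We write $\Br_p(F)$ for the $p$-torsion subgroup of the Brauer group of $F$, and $\Br_p(M/F)$ for the subgroup of classes split by an extension $M/F$. Merkurjev's theorem \cite{Me81} says that $\Br_2(F)$ is generated by quaternion algebras. In particular, each class in $\Br_2(F)$ is split by some multiquadratic extension
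$$M=F(\sqrt{a_1},\dots,\sqrt{a_n}),\qquad [M:F]=2^n.$$

Does the theorem survive if we fix the splitting field in advance? In other words, is $\Br_2(M/F)$ generated by the quaternion algebras it contains?

The algebras $(a_i,b)$ with $b\in F^\times$ are visibly split by $M$, and the subgroup they generate is denoted $\Dec(M/F)$. For $n\leq 2$ this subgroup is all of $\Br_2(M/F)$, a fact that goes back to Albert (see \cite{ELTW,LLT}). For $n=3$ it can be smaller, as the indecomposable algebra of Amitsur, Rowen and Tignol \cite{ART} shows. Even so, our question has a positive answer for $n=3$: every class in $\Br_2(M/F)$ differs from an element of $\Dec(M/F)$ by a single quaternion algebra. This is the mechanism behind Tignol's theorem \cite{Ti78} that an algebra of degree $8$ and exponent $2$ is Brauer equivalent to a product of four quaternion algebras.

The quotient $\Br_2(M/F)/\Dec(M/F)$ was studied systematically by Elman, Lam, Shapiro, Tignol and Wadsworth in \cite{ELTW,STW}. For every $n\geq 3$, Sivatski \cite{Si} constructed indecomposable algebras of index $2^n$ that are sums of $n+1$ quaternion classes. He also constructed extensions for which $\Br_2(M/F)$ is not the sum of the corresponding groups for any two proper subextensions. Neither result excludes quaternion generators, and to our knowledge the question has remained open for all $n\geq 4$.

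The difficulty is that a sum may involve any number of quaternion algebras, and that a single quaternion algebra can already lie outside $\Dec(M/F)$. We address the first point by working over a field where, up to constant classes, the quotient by $\Dec(M/F)$ has order $2$. If quaternion algebras generate, then one of them must represent the nontrivial coset on its own. We address the second point by counting parameters. A quaternion algebra split by $M$ is described by $2^n$ points on a projective line, whereas a computation of Baek and Merkurjev \cite{BM} shows that a generic class in $\Br_2(M/F)$ requires $(n-1)2^{n-1}$ parameters. These two counts become incompatible exactly when $n\geq 4$.

\subsection{Statement of Main Result}

The following notation is used throughout. Let $k$ be a field with $\chr(k)\neq p$, and let $L/k$ be a Galois extension with
$$G:=\Gal(L/k)\simeq(\Z/p\Z)^n,\qquad n\geq 2.$$
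Since $G$ is not cyclic, $k$ is infinite. Choose a basis $\sigma_1,\dots,\sigma_n$ of $G$ and a basis $\chi_1,\dots,\chi_n$ of $\hat G:=\Hom(G,\mathbb{Q}/\Z)$. For a field $E\supseteq k$ we put
$$B(E)=\ker\big(\Br_p(E)\to\Br(L\otimes_kE)\big).$$
For $\chi\in\hat G$ and $b\in E^\times$, the class $(\chi,b)$ of the associated cyclic algebra belongs to $B(E)$. We set
$$\Dec(E)=\Big\{\sum_{i=1}^n(\chi_i,b_i): b_i\in E^\times\Big\},\qquad B_0(E)=\Dec(E)+\{c_E:c\in B(k)\}.$$
When $M=L\otimes_kE$ is a field we have $B(E)=\Br_p(M/E)$, and for $p=2$ the group $\Dec(E)$ is the group $\Dec(M/E)$ considered above.

\begin{theorem}\label{th:main}
Suppose that $p^n\geq 8$. There is a finitely generated extension $F/k$, contained in a rational function field over $k$, for which $M=L\otimes_kF$ is a field and $B_0(F)$ has index $p$ in $\Br_p(M/F)$. Moreover, $B_0(F)$ contains
\begin{itemize}
\item every class in $\Br_p(M/F)$ of index at most $n/2$, if $p=2$;
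\item every class in $\Br_p(M/F)$ of index at most $n$, if $p$ is odd; and
\item every class in $\Br_p(M/F)$ split by a proper subextension of $M/F$.
\end{itemize}
\end{theorem}

Together with the known case $n\leq 3$, this answers our question in every degree.

\begin{corollary*}
Fix $n\geq 1$. The group $\Br_2(M/F)$ is generated by classes of quaternion algebras split by $M$, for every multiquadratic extension $M/F$ of degree $2^n$ in characteristic not $2$, if and only if $n\leq 3$.
\end{corollary*}

\begin{remark*}
The extension $L/k$ in Theorem \ref{th:main} is arbitrary, and no roots of unity are required. The theorem also shows that the statement cannot be repaired by allowing generators of any fixed index in place of quaternion algebras.
\end{remark*}

\subsection{Outline of paper}

Section \ref{sec:primer} collects what we need about essential dimension, including the computation from \cite{BM}. In Section \ref{sec:field} we construct $F$ and show that one class generates $B(F)/B_0(F)$. Section \ref{sec:descent} bounds the number of parameters needed to define a class of given index. These ingredients are combined in Section \ref{sec:proof}. Section \ref{sec:sharp} gives a proof of the case $n=3$, two examples, and an account of what our method leaves undecided.

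\section{A Primer in Counting Parameters}\label{sec:primer}

The \emph{essential dimension} $\ed(\beta)$ of $\beta\in B(E)$ is the least transcendence degree over $k$ of a field $E_0$ with $k\subseteq E_0\subseteq E$ for which $\beta$ lies in the image of $B(E_0)\to B(E)$. Note that the descended class must itself be killed by $p$ and split by $L$.

\begin{lemma}\label{le:ed.basic}
Suppose that $\alpha,\beta\in B(E)$ satisfy $\beta\equiv j\alpha\pmod{B_0(E)}$ with $p\nmid j$. Then $\ed(\alpha)\leq\ed(\beta)+n$.
\end{lemma}

\begin{proof}
We can write $\alpha=j'\beta+c_E+\sum_i(\chi_i,b_i)$ with $j'\in\Z$ and $c\in B(k)$. If $\beta$ comes from $B(E_0)$, then $\alpha$ comes from $B(E_0(b_1,\dots,b_n))$.
\end{proof}

Following \cite{BM}, we interpret $B$ in terms of a torus. Define $S$ by the exact sequence
$$1\longrightarrow\Gm\longrightarrow R_{L/k}(\Gm)\times\Gm\longrightarrow S\longrightarrow 1,$$
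where the first map is $t\mapsto(t,t^{-p})$. By Hilbert 90, the long exact sequence identifies $H^1(E,S)$ with the kernel of
$$\Br(E)\to\Br(L\otimes_kE)\times\Br(E),\qquad \beta\mapsto(\beta_{L\otimes E},-p\beta).$$
Thus we have an isomorphism
\begin{equation}\label{eq:H1}
H^1(E,S)\simeq B(E),
\end{equation}
natural in $E$. If $\varepsilon:\Z[G]\to\Z$ is the augmentation, then the character module of $S$ is
$$J=\{x\in\Z[G]:\varepsilon(x)\equiv 0\bmod p\}.$$
This ideal is generated by $p,\sigma_1-1,\dots,\sigma_n-1$. For a subgroup $H\subseteq G$ we write $N_H=\sum_{h\in H}h$. Then $N_H\in J$ whenever $H\neq 1$, and $J^G=\Z N_G$.

Let $\ed(S)$ be the maximum of $\ed(\beta)$ over all $E$ and all $\beta\in H^1(E,S)$. We will use two general results.

\begin{enumerate}
\item[(E1)] (See \cite[\S\S4, 6]{BF}.) Let $V$ be a linear representation of $S$, and let $U\subseteq V$ be a dense $S$-stable open subset for which $U\to U/S$ is an $S$-torsor. Then the generic fiber of this torsor has essential dimension $\ed(S)$.
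\item[(E2)] (L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR}.) Let $T$ be a torus split by a Galois extension whose group $G$ is a $p$-group, and let $\hat T$ be its character module. A \emph{$p$-presentation} is a $G$-homomorphism $\Pi\to\hat T$ from a permutation lattice $\Pi$, with finite cokernel of order prime to $p$. Then $\ed(T)$ is the minimum of $\rank\Pi-\rank\hat T$ over all $p$-presentations.
\end{enumerate}

The next result is due to Baek and Merkurjev \cite{BM}, building on \cite{Me10}. Its deduction from (E2) is short, so we include it.

\begin{proposition}\label{pr:ed.S}
We have $\ed(S)=e(p,n)$, where
$$e(p,n)=\begin{cases}(n-1)2^{n-1},&\text{if $p=2$,}\\ (n-1)p^n+p^{n-1},&\text{if $p$ is odd.}\end{cases}$$
\end{proposition}

\begin{proof}
Consider the homomorphism
$$\pi:J\to\Z/p\Z\times G,\qquad x=\sum_gc_gg\ \longmapsto\ \Big(\varepsilon(x)/p,\ \prod_gg^{c_g}\Big).$$
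It is surjective, and $\pi(gx)=\pi(x)$ for $g\in G$ because $p$ divides $\varepsilon(x)$. Since $J$ has $n+1$ generators as a $G$-module, $\pi$ identifies its target with the module of coinvariants of $J/pJ$. A homomorphism $\bigoplus_j\Z[G/H_j]\to J$ is given by elements $x_j\in J^{H_j}$. By Nakayama's lemma, it is a $p$-presentation exactly when the $\pi(x_j)$ generate $\Z/p\Z\times G$.

If $H\neq 1$, then every $x\in J^H$ has the form $N_Hy$ with $y\in\Z[G]$, so $\pi(x)$ lies in the subgroup generated by
$$\pi(N_H)=\Big(|H|/p,\ \prod_{h\in H}h\Big).$$
This element is trivial if $|H|\geq p^2$. Hence in any $p$-presentation at least $n+1$ of the $H_j$ have order at most $p$.

For $p=2$ this gives $\rank\Pi\geq(n+1)2^{n-1}$. Equality is attained by the elements $1+\sigma_1,\dots,1+\sigma_n$ and $1+\sigma_1\sigma_2$. For odd $p$, the second coordinate of $\pi(N_H)$ is trivial for every $H\neq 1$, so at least $n$ of the $H_j$ are trivial. This gives $\rank\Pi\geq np^n+p^{n-1}$, with equality for $\sigma_1-1,\dots,\sigma_n-1$ and $N_{\langle\sigma_1\rangle}$. Subtracting $\rank J=p^n$ and applying (E2) finishes the proof.
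\end{proof}

\section{A field over which one class generates $B/B_0$}\label{sec:field}

Our field will be the base of a generic $S$-torsor. We choose the representation so that it contains enough norm forms. Let $\mathcal{H}$ be the set of subgroups of index $p$ in $G$; these are nontrivial since $n\geq 2$. Let $V$ be the affine space over $k$ underlying the \'etale algebra
$$L^{n+1}\times\prod_{H\in\mathcal{H}}L^H,$$
and let $P\subseteq V$ be its torus of units. The character module of $P$ is
$$\Z[G]^{n+1}\oplus\bigoplus_{H\in\mathcal{H}}\Z[G/H].$$
Map it to $J$ by sending the $n+1$ free generators to $p,\sigma_1-1,\dots,\sigma_n-1$, and the trivial coset in $\Z[G/H]$ to $N_H$. This map is surjective, so it embeds $S$ in $P$. Multiplication makes $V$ a linear representation of $S$, and $P\to P/S$ is an $S$-torsor. We define
$$F=k(P/S)=k(V)^S,$$
and we let $\alpha\in B(F)$ be the class that corresponds under (\ref{eq:H1}) to the generic fiber of this torsor. By (E1) and Proposition \ref{pr:ed.S},
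\begin{equation}\label{eq:ed.alpha}
\ed(\alpha)=e(p,n).
\end{equation}

For $H\in\mathcal{H}$, let $\nu_H\in k[V]$ be the norm from $L^H$ to $k$ of the coordinate indexed by $H$. As a character of $P$, this is the sum of all cosets in $\Z[G/H]$. Its restriction to $S$ is therefore $N_G$, which generates $J^G$.

\begin{lemma}\label{le:invariant.slot}
Let $f\in k[V]$ be an irreducible polynomial whose valuation is nontrivial on $F$, and let $\chi\in\hat G$ be nonzero. Then there exists $b\in F^\times$ with $(\chi,b)=(\chi,f)$ in $\Br(k(V))$.
\end{lemma}

\begin{proof}
By hypothesis $f$ occurs in the divisor of an $S$-invariant rational function. Over an algebraic closure of $k$, the connected group $S$ preserves each component of that divisor. Hence $f$ is a semi-invariant of $S$. Since $f$ has coefficients in $k$, its weight lies in $J^G$, so it equals $mN_G$ for some $m\in\Z$. Put $H=\ker\chi$ and $b=f/\nu_H^m$. Then $b$ is $S$-invariant. Furthermore $(\chi,\nu_H)=0$ in $\Br(k(V))$, because $\nu_H$ is a norm from $L^H(V)$.
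\end{proof}

For each irreducible $f\in k[V]$, with residue field $\kappa(f)$, there is a residue map
$$\partial_f:\Br_p(k(V))\to H^1(\kappa(f),\mathbb{Q}/\Z).$$
We normalize it so that $\partial_f(\chi,b)=v_f(b)\,\chi_{\kappa(f)}$. A class has only finitely many nonzero residues, and a class with no nonzero residues comes from $\Br_p(k)$; see \cite[Part I, \S\S7--10]{GMS}.

\begin{proposition}\label{pr:one.class}
We have $B(F)=B_0(F)+\Z\alpha$.
\end{proposition}

\begin{proof}
Let $\beta\in B(F)$, and suppose that $\partial_f(\beta_{k(V)})\neq 0$. The valuation of $f$ is nontrivial on $F$, since otherwise $\beta_{k(V)}$ would be defined over the valuation ring. The extension $L(V)/k(V)$ is unramified at $f$ and splits $\beta$, so the residue vanishes over a compositum $L\kappa(f)$. It is thus a character of the subgroup $\Gal(L\kappa(f)/\kappa(f))$ of $G$, and it extends to a nonzero character $\chi_f\in\hat G$.

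Lemma \ref{le:invariant.slot} gives $b_f\in F^\times$ with $(\chi_f,b_f)=(\chi_f,f)$ over $k(V)$. The latter class has the same residue as $\beta$ at $f$ and no other residues. Summing over the finitely many $f$ (up to scalars) at which $\beta$ ramifies, we find that
$$\beta':=\beta-\sum_f(\chi_f,b_f)$$
has no residues over $k(V)$. Hence $\beta'_{k(V)}=c_{k(V)}$ for some $c\in\Br_p(k)$. Since $\Br(L)\to\Br(L(V))$ is injective, we have $c\in B(k)$.

It remains to show that $\gamma:=\beta'-c_F$ is a multiple of $\alpha$. Let $Y$ be the generic fiber of $P\to P/S$, so that $F(Y)=k(V)$ and $\gamma_{F(Y)}=0$. Let $E$ be the function field of a Severi--Brauer variety with class $\alpha$. By (\ref{eq:H1}), the torsor $Y_E$ is trivial. In particular it is a smooth integral variety with a rational point, so $\Br(E)\to\Br(E(Y))$ is injective. Therefore $\gamma_E=0$. Amitsur's theorem \cite{Am} says that the kernel of $\Br(F)\to\Br(E)$ is generated by $\alpha$, and the result follows.
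\end{proof}

\section{A small field of definition for a class of small index}\label{sec:descent}

A class of index $d$ split by $M$ gives a twisted action of $G$ on $\mathbb{P}^{d-1}(M)$. We will recover the class from one sufficiently general orbit of this action.

\begin{proposition}\label{pr:descent}
Let $E/k$ be an extension for which $M=L\otimes_kE$ is a field. If $\beta\in B(E)$ has index $d<p^n$, then
$$\ed(\beta)\leq(d-1)(p^n-d).$$
\end{proposition}

\begin{proof}
The case $d=1$ is clear, so assume that $d\geq 2$. Let $D$ be the division algebra in the class $\beta$. An isomorphism of $D\otimes_EM$ with the algebra of $d\times d$ matrices determines a cocycle $g\mapsto u_g\in\PGL_d(M)$, from which $D$ is recovered by Galois descent. The rule $g*x=u_g(g(x))$ defines an action of $G$ on $\mathbb{P}^{d-1}(M)$.

We first find a point $x$ for which the $p^n$ points $x_g:=g*x$ are in general position, meaning that any $d$ of them span the projective space. Choose matrices $\tilde u_g$ representing the $u_g$. The $E$-linear map
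$$M^d\to\prod_{g\in G}M^d,\qquad w\mapsto\big(\tilde u_g\,g(w)\big)_g$$
extends to an isomorphism $M^d\otimes_EM\simeq\prod_gM^d$. Since $E$ is infinite, its image is Zariski dense. General position is a nonempty open condition on the target, so the desired point exists.

Because $p^n\geq d+1$, we may change coordinates so that $d+1$ of the points $x_g$ form the standard projective frame. This replaces $(u_g)$ by a cohomologous cocycle. All homogeneous coordinates of the remaining $p^n-d-1$ points are nonzero. Let $M_0\subseteq M$ be the field generated over $L$ by the ratios of the coordinates of each of these points. Then every $x_g$ lies in $\mathbb{P}^{d-1}(M_0)$, and
\begin{equation}\label{eq:trdeg}
\trdeg_kM_0\leq(d-1)(p^n-d-1).
\end{equation}

We claim that each $u_g$ lies in $\PGL_d(M_0)$ and that $M_0$ is stable under $G$. For all $g,h\in G$ we have
$$u_g(g(x_h))=x_{gh}.$$
If $x_h$ belongs to the standard frame, then $g(x_h)=x_h$. Hence $u_g$ carries the standard frame to a frame of $M_0$-rational points, which forces $u_g\in\PGL_d(M_0)$. It follows that $g(x_h)=u_g^{-1}(x_{gh})$ is $M_0$-rational for every $h$, and so $g(M_0)\subseteq M_0$. This proves the claim.

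Put $E_0=M_0^G\subseteq E$. Since $M_0$ contains $L$, we have $M_0=L\otimes_kE_0$. The cocycle $(u_g)$ defines a central simple $E_0$-algebra $D_0$ of degree $d$ that is split by $M_0$ and satisfies $D_0\otimes_{E_0}E\simeq D$.

We still have to arrange that the descended class is killed by $p$. The index of $p[D_0]$ divides $d$, so the Severi--Brauer variety of its division algebra has dimension at most $d-1$. This variety has an $E$-point, because $p\beta=0$. Let $E_1\subseteq E$ be the field of definition of that point over $E_0$. Then $[D_0]_{E_1}\in B(E_1)$ and $\trdeg_{E_0}E_1\leq d-1$. Combining this with (\ref{eq:trdeg}) gives the stated bound.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We show that each class named in the theorem needs too few parameters to generate $B(F)/B_0(F)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $F$ and $\alpha$ be as in Section \ref{sec:field}. Since $F\subseteq k(V)$, the algebra $M=L\otimes_kF$ is a field, and $B(F)=\Br_p(M/F)$. The hypotheses $n\geq 2$ and $p^n\geq 8$ imply that $n<p^{n-1}$.

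We claim that $\beta\in B(F)$ lies in $B_0(F)$ whenever
\begin{equation}\label{eq:small}
\ed(\beta)\leq e(p,n)-p^{n-1}.
\end{equation}
By Proposition \ref{pr:one.class}, we have $\beta\equiv j\alpha\pmod{B_0(F)}$ for some integer $j$. If $p\nmid j$, then (\ref{eq:ed.alpha}) and Lemma \ref{le:ed.basic} give
$$e(p,n)=\ed(\alpha)\leq e(p,n)-p^{n-1}+n<e(p,n),$$
a contradiction. So $p\mid j$, which proves the claim. The same computation with $\beta=0$ and $j=1$ shows that $\alpha\notin B_0(F)$. Hence $B_0(F)$ has index $p$ in $B(F)$.

Now suppose that $\beta$ has index $d$. If $p=2$ and $d\leq n/2$, then Proposition \ref{pr:descent} gives
$$\ed(\beta)\leq(d-1)2^n\leq(n-2)2^{n-1}=e(2,n)-2^{n-1}.$$
If $p$ is odd and $d\leq n$, it gives
$$\ed(\beta)\leq(d-1)p^n\leq(n-1)p^n=e(p,n)-p^{n-1}.$$
In both cases (\ref{eq:small}) holds, so $\beta\in B_0(F)$.

Finally, suppose that $\beta$ is split by a proper subextension of $M/F$. Then it is split by $L^H\otimes_kF$ for some subgroup $H$ of order $p$. If $n=2$ this extension is cyclic, so $\beta\in\Dec(F)$. If $n\geq 3$, we apply Proposition \ref{pr:ed.S} to $L^H/k$. A class split by $L^H$ is also split by $L$, and therefore
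$$\ed(\beta)\leq e(p,n-1)\leq e(p,n)-p^{n-1}.$$
Once again $\beta\in B_0(F)$.
\end{proof}

\section{Some sharpness results}\label{sec:sharp}

Theorem \ref{th:main} applies to quaternion algebras as soon as $n\geq 4$. The following known result (compare \cite{ELTW,Ti78}) shows that this threshold cannot be lowered. We give a proof so that both halves of the Corollary can be checked here.

\begin{proposition}\label{pr:triquadratic}
Let $\chr(F)\neq 2$, and let $M=F(\sqrt a,\sqrt b,\sqrt c)$ have degree $8$ over $F$. Every $\beta\in\Br_2(M/F)$ is congruent modulo $\Dec(M/F)$ to the class of a quaternion algebra split by $M$.
\end{proposition}

\begin{proof}
Put $K=F(\sqrt c)$. By the biquadratic case, $\beta_K=(a,x)+(b,y)$ with $x,y\in K^\times$. The corestriction of $\beta_K$ is $2\beta=0$, so $(a,Nx)=(b,Ny)$, where $N=N_{K/F}$. Writing $\pf{u,v}=\langle1,-u\rangle\otimes\langle1,-v\rangle$, we get $\pf{a,Nx}\simeq\pf{b,Ny}$.

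Let $s:K\to F$ be the linear map with $s(1)=0$ and $s(\sqrt c)=1$, and let $s_*$ be the associated transfer of quadratic forms. The binary form $s_*\langle x\rangle$ has determinant $-Nx$, so it is isometric to $f\langle1,-Nx\rangle$ for some $f\in F^\times$. Likewise $s_*\langle y\rangle\simeq g\langle1,-Ny\rangle$ for some $g\in F^\times$. By Frobenius reciprocity, the form
$$\psi=fx\langle1,-a\rangle\perp-gy\langle1,-b\rangle$$
has transfer $\pf{a,Nx}\perp-\pf{b,Ny}$, which is hyperbolic. A form over $K$ with hyperbolic transfer is extended from $F$ (see \cite[\S34]{EKM}). Since $\psi$ has dimension $4$ and determinant $ab$, there are $\lambda,u,v\in F^\times$ with $\psi\simeq\lambda\langle ab,-u,-v,uv\rangle$ over $K$. In the Witt ring of $K$ we obtain
$$\pf{a,fx}-\pf{b,gy}=\langle-a,b\rangle-\psi=b\pf{ab,-b\lambda}-\lambda\pf{u,v}.$$
Taking Clifford invariants shows that
$$\beta+(a,f)+(b,g)+(ab,-b\lambda)+(u,v)$$
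is split by $K$, so it equals $(c,z)$ for some $z\in F^\times$. Thus $\beta\equiv(u,v)$ modulo $\Dec(M/F)$, and in particular $(u,v)$ is split by $M$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $n\leq 2$ we have $\Br_2(M/F)=\Dec(M/F)$, and Proposition \ref{pr:triquadratic} handles $n=3$. For $n\geq 4$, apply Theorem \ref{th:main} to any multiquadratic extension of $\mathbb{Q}$ of degree $2^n$. Every quaternion class split by $M$ then lies in a subgroup of index $2$.
\end{proof}

\begin{example}
Let $k=\mathbb{C}(t)$ and $L=k(\sqrt{t},\sqrt{t-1},\sqrt{t-2},\sqrt{t-3})$. Tsen's theorem gives $B(k)=0$, so $B_0(F)=\Dec(M/F)$. Hence the quaternion algebras split by $M$ generate exactly $\Dec(M/F)$, which has index $2$ in $\Br_2(M/F)$. By Merkurjev's theorem, the class $\alpha$ is a sum of quaternion classes over $F$. In every such sum, some term fails to be split by $M$.
\end{example}

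\begin{example}
Let $k=\mathbb{C}(t)$ and $L=k(\sqrt[p]{t-1},\dots,\sqrt[p]{t-p})$, where $p$ is odd. Here $n=p$, so the algebras of degree $p$ split by $M$ generate a subgroup of index $p$ in $\Br_p(M/F)$. Thus the theorem of Merkurjev and Suslin \cite{MS} has no relative version for Kummer extensions at any prime.
\end{example}

We close with what remains undecided. When $d=p$ the last step in the proof of Proposition \ref{pr:descent} is unnecessary, and our argument compares $e(p,n)$ with $(p-1)(p^n-p-1)+n$. For $(p,n)=(2,3)$ both numbers equal $8$, in keeping with Proposition \ref{pr:triquadratic}. For $(p,n)=(3,2)$ both equal $12$. We do not know whether algebras of degree $p$ always generate $\Br_p(M/F)$ in that case, or more generally when $p$ is odd and $2\leq n<p$. Nor do we claim that the index bounds $n/2$ and $n$ are optimal for large $n$.

\end{document}
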